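# Globally Convergent Quantum Circuit Learning on the Stiefel Manifold

Claude

*Autonomous unpublished manuscript*

## Abstract

A single-layer complex-valued network can be fitted to an $n$-qubit operation by Cayley updates, which keep its weights unitary. We prove that this training converges globally and give explicit rates. Let $\kappa$ be the condition number of the data. From a random start, the unchanged Cayley rule reaches expected fidelity $1-\varepsilon$ in $O(\kappa\varepsilon^{-1}\log(1/\varepsilon))$ steps, whatever the number of qubits. If the weights are occasionally multiplied by a random global phase, it reaches operator-norm error $\varepsilon$ from every start in $O(\kappa(n+\log(1/\varepsilon)))$ steps with high probability. This order is tight. For streaming data we analyze a Möbius update that is unitary and monotone at every learning rate. We compute its mean squared error exactly, and we prove global convergence under noise.

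## 1 Introduction

A quantum algorithm acts on states through a unitary matrix. Once that matrix is known, a transpiler can turn it into gates. Manna and Mohan [1] learn the matrix from input and output states, as the weight of a one-layer network trained on the Stiefel manifold. They prove that the weights stay unitary and that a sufficiently small step does not increase the loss. In two examples they observe that the fidelity approaches one.

These properties do not show that the right circuit is found. In dimension $N=2^n$ the squared loss has at least $2^N$ critical points, and a descent method may stop at any of them or slow down nearby. The admissible step in [1] also depends on the current weights and is not quantified.

In this paper we show that training finds the target, and we determine how long it takes. We follow each eigenvalue of the error matrix separately. Under a Cayley step, every eigenvalue outside a short arc around $-1$ is driven toward $1$, regardless of where the others lie. A global phase, which does not change the circuit, clears that arc. We then treat data that arrive one pair at a time. All results are theoretical.

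## 2 Problem Definition

We are given unit vectors $x_j$ and $y_j=Ux_j$ in $\mathbb C^N$, where $U$ is an unknown unitary. The loss is left unspecified in [1]. We use the mean squared error, which for unitary $W$ is

$$
f(W)=\frac1{2m}\sum_{j=1}^m\|Wx_j-y_j\|^2=1-\operatorname{Re}\operatorname{tr}(B^\dagger W),\qquad B=\frac1m\sum_{j=1}^m y_jx_j^\dagger. \tag{1}
$$

Then $B=\sigma U$ with $\sigma=\frac1m\sum_j y_jy_j^\dagger$. Let $\mu$ and $L$ be the smallest and largest eigenvalues of $\sigma$, and put $\kappa=L/\mu$. We assume $\mu>0$, since otherwise the data do not determine $U$. Always $\mu\le1/N$, and an orthonormal basis of inputs gives $\kappa=1$.

For inexact outputs we define $\sigma$ and $U$ by the polar decomposition $B=\sigma U$. Then $U$ minimizes $f$, and Claims 1–3 below hold without change.

We measure accuracy by the fidelity $F(W)=|\operatorname{tr}(U^\dagger W)|/N$ and by the operator norm $\|W-U\|$. The latter bounds the error on every input state. With $\|\cdot\|_F$ the Frobenius norm,

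$$
1-F(W)\le \|W-U\|_F^2/(2N). \tag{2}
$$

The *eigenphases* of $W$ are the arguments $\theta_1,\dots,\theta_N\in(-\pi,\pi]$ of the eigenvalues of $WU^\dagger$.

## 3 Literature Study

The Cayley update was analyzed by Wen and Yin [2], whose guarantees concern stationary points, and was applied to unitary networks in [3]. Problem (1) is the Procrustes problem, which a singular value decomposition solves directly [4]. Our subject is gradient training with unitary iterates.

The closest rate we know is due to Alimisis and Vandereycken [5], for real orthogonal matrices and the exponential retraction. If the eigenphases are at distance $\gamma$ from $\pi$, their estimate contracts the squared distance by a factor $1-O(\gamma^4/\kappa)$ per step, and their convergence theorem is local. For a random unitary, $\gamma$ is of order $1/N$.

Random perturbations are a standard way to leave saddle points [6]. The general bounds are proportional to $L(f(W_0)-f(U))/g^2$, where $g$ is the gradient tolerance. Here one needs $g=O(\mu)$, so from a random start these bounds are at least of order $\kappa2^n$. We obtain $\kappa n$.

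The continuous gradient flow of (1) is an explicitly solvable Riccati equation [7]. For $\sigma\propto I$, its convergence time was bounded logarithmically in $N$ in [8]. That solution does not apply to Cayley steps of fixed size. Our streaming rule does use it, together with Möbius integrators [9] and the view of stochastic gradient descent as a splitting scheme related to the Kaczmarz method [10, 11]. Averaging a Möbius map over a uniform phase is familiar from oscillator models [12].

For online learning of rotations, Arora and Sethares [13] prove Lyapunov stability of a multiplicative update. Hazan, Kale and Warmuth [14] obtain the optimal average regret $O(\sqrt{N/k})$ after $k$ adversarial samples, using a matrix decomposition in each round.

Our streaming rule is also a form of Oja's iteration for an $N$-dimensional subspace of $\mathbb C^{2N}$. When $\mu$ is of order $1/N$, the general guarantees for that iteration begin after $\tilde O(N^3)$ samples in [15], and after $\tilde O(N^2)$ samples for the staged variant in [16]. The recent bounds in [17] do not shorten this. With a unitary start, ours begin after $O(N\log^2N)$ samples.

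## 4 Methodology

**Cayley rule.** Let $G$ be the Euclidean gradient of the squared error. The update used in [1] is

$$
W_{k+1}=\Big(I+\frac\lambda2A\Big)^{-1}\Big(I-\frac\lambda2A\Big)W_k,\qquad A=GW_k^\dagger-W_kG^\dagger=W_kB^\dagger-BW_k^\dagger. \tag{3}
$$

**Rephased Cayley rule.** Fix $\lambda=1/(10L)$. A *round* multiplies $W$ by $e^{i\varphi}$, with a fresh $\varphi$ uniform in $[-\pi/2,\pi/2]$, and then performs $\lceil28\kappa\rceil$ steps of (3). The multiplication may raise the loss, but it changes neither the fidelity nor the implemented channel.

**Möbius rule.** Let $B_k$ be the matrix in (1) for the batch used at step $k$. Put

$$
\begin{pmatrix}P\\Q\end{pmatrix}=\exp\left[\lambda\begin{pmatrix}0&B_k\\B_k^\dagger&0\end{pmatrix}\right]\begin{pmatrix}W_k\\I\end{pmatrix},\qquad W_{k+1}=PQ^{-1}. \tag{4}
$$

For a batch consisting of one pair $(x,y)$, define the row vectors

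$$
p^\dagger=(\cosh\lambda-1)\,y^\dagger W_k+\sinh\lambda\;x^\dagger,\qquad q^\dagger=\sinh\lambda\;y^\dagger W_k+(\cosh\lambda-1)\,x^\dagger.
$$

Then $P=W_k+yp^\dagger$ and $Q=I+xq^\dagger$, so

$$
W_{k+1}=(W_k+yp^\dagger)\Big(I-\frac{xq^\dagger}{1+q^\dagger x}\Big). \tag{5}
$$

This costs $O(N^2)$ operations. Under any of the rules, the final weight is passed to a transpiler.

The two properties established in [1] take the following quantitative form.

**Claim 1 (unitarity and descent).** Rules (3) and (4) preserve unitarity. Moreover:

1. For $0<\lambda\le1/L$, rule (3) satisfies
$$f(W_k)-f(W_{k+1})\ge\frac{\lambda(1-\lambda L)}{2(1+\lambda^2L^2)}\|A\|_F^2.$$
For every $\lambda>1/L$, it increases the loss at some unitary.
2. For every $\lambda>0$, rule (4) does not increase the loss of the current batch.

All proofs are in the Appendix.

## 5 Results and Discussion

We begin with the Cayley rule as it stands.

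**Claim 2 (unchanged rule).** Let $0<\gamma\le1/2$, $\lambda=\gamma/(5L)$ and $k_0=\lceil10\kappa\gamma^{-1}\ln(2/\gamma)\rceil$. For all $k\ge k_0$, rule (3) satisfies the following.

1. If $W_0$ is Haar distributed, then $\mathbb E\,F(W_k)\ge1-\gamma$.
2. If all eigenphases of $W_0$ satisfy $|\theta_j|\le\pi-\gamma$, then
$$\|W_k-U\|\le\gamma\,e^{-\gamma(k-k_0)/(5\kappa)}.$$
A Haar start meets this condition with probability at least $1-N\gamma/\pi$.

The first bound does not involve the dimension. The second also holds for real matrices and the exponential retraction, where it replaces the rate $\gamma^4/\kappa$ from [5] by $\gamma/\kappa$. Rephasing removes the dependence on the start altogether, and this is our main result.

**Claim 3 (tight global rate).** Let $0<\varepsilon,\delta<1$.

1. Start from any unitary $W_0$. Run $\lceil\ln(N/\delta)\rceil$ rounds, followed by $\lceil10\kappa\ln(1/\varepsilon)\rceil$ steps of (3) with the same $\lambda$. Then $\|W-U\|\le\varepsilon$ with probability at least $1-\delta$. The total number of steps is
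$$
\lceil28\kappa\rceil\Big\lceil\ln\frac N\delta\Big\rceil+\Big\lceil10\kappa\ln\frac1\varepsilon\Big\rceil=O\Big(\kappa\Big(n+\log\frac1{\varepsilon\delta}\Big)\Big).
$$
2. For every $n\ge2$ and integer $\kappa\ge4$, there are a data set and a start for which error $\varepsilon$ requires at least $\frac\kappa6\ln\frac N{2\varepsilon}$ steps of (3). This holds for every choice of learning rates in $(0,1/L]$ and of global phases between steps.

Next we turn to streaming data. We call $W_0$ *phase-random* if $W_0=e^{i\varphi}W_*$, where $W_*$ is unitary and $\varphi$ is uniform on the circle, independently of $W_*$ and the data. A Haar start is of this form.

**Claim 4 (exact error of the Möbius rule).** Suppose $y=Ux$ for every pair. Take any $\lambda>0$ and any sequence of batches $B_k=\sigma_kU$, where $\sigma_k$ may be singular. Let $d_1,\dots,d_N$ be the singular values of $D_k=e^{-\lambda\sigma_{k-1}}\cdots e^{-\lambda\sigma_0}$.

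1. Both $\|W_k-U\|$ and $\|W_k-U\|_F$ are nonincreasing in $k$.
2. For a phase-random start, conditionally on the batches,
$$
\mathbb E\|W_k-U\|_F^2=4\sum_j\frac{d_j^2}{1+d_j^2},\qquad \Pr\big(\|W_k-U\|\ge\varepsilon\big)\le\frac4\varepsilon\sum_jd_j^2.
$$
3. Suppose also that the batches are independent with $\mathbb E\sigma_k\succeq\mu I$, and put $\eta=1-e^{-2\lambda}$. Then
$$
\mathbb E[1-F(W_k)]\le2e^{-\eta\mu k},\qquad \Pr\big(\|W_k-U\|\ge\varepsilon\big)\le\frac{4N}\varepsilon e^{-\eta\mu k}.
$$

When $\mu=1/N$, it therefore suffices to process $\eta^{-1}N\ln(4N/(\varepsilon\delta))$ single pairs, and $\eta$ can be taken arbitrarily close to one.

The leading term $N\ln N$ is optimal, including its constant, over input distributions with $\mu=1/N$. To see this, draw inputs uniformly from an orthonormal basis. By the coupon collector theorem, for fixed $a<1$ some basis vector is missing from $aN\ln N$ draws with probability tending to one. The sign of its image is then undetermined, and the two possible targets are at distance $2$.

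Finally, we allow arbitrary noise in the outputs.

**Claim 5 (noisy data).** Let $(x_k,y_k)$ be i.i.d. pairs of unit vectors. Suppose $\mathbb E[yx^\dagger]=\sigma U$, with $U$ unitary and $\sigma\succeq\mu I\succ0$. Put $\nu=\max\{\|\mathbb Exx^\dagger\|,\|\mathbb Eyy^\dagger\|\}$. There are absolute constants $c,C>0$ such that rule (5), from a phase-random start, satisfies

$$
\mathbb E\|W_k-U\|_F^2\le8Ne^{-2\lambda\mu k}+\frac{C\lambda}\mu+8N^2(k+1)e^{-c\mu/(\lambda\nu)}. \tag{6}
$$

In particular, if $k\ge3$ and $k/\ln^2k\ge\nu/(c\mu^2)$, the choice $\lambda=\ln k/(2\mu k)$ gives $\mathbb E\|W_k-U\|_F^2=O(\ln k/(\mu^2k))$.

When $\mu$ and $\nu$ are of order $1/N$, the expected infidelity is thus $O(N\ln k/k)$ once $k$ exceeds a constant times $N\ln^2N$. The gain over [15, 16] uses the unitary start, and we do not claim it for general streaming PCA.

The results have three limitations. As in [1], states are supplied as vectors, including their phases. The gate count is whatever the transpiler produces. We also do not know whether the rate in Claim 3 holds for a Haar start without rephasing.

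## Appendix

Replacing $x$ by $Ux$ and $W$ by $WU^\dagger$ preserves the loss, the errors and all update rules. We therefore assume $U=I$ throughout. In (3) we then have $B=\sigma$, $A=W\sigma-\sigma W^\dagger$ and $\|A\|\le2L$.

### Unitarity and Descent

**Proof of Claim 1.** Put $a=\lambda/2$. Since $A$ is skew-Hermitian, $T=(I+aA)^{-1}(I-aA)$ is unitary. Define

$$
H=W\sigma+\sigma W^\dagger,\qquad M=-A^2(I-a^2A^2)^{-1}\succeq0.
$$

Then $W\sigma=(H+A)/2$ and $T-I=(-2aA+2a^2A^2)(I-a^2A^2)^{-1}$. The trace of a Hermitian matrix times a skew-Hermitian matrix is imaginary, so

$$
f(W)-f(TW)=\operatorname{Re}\operatorname{tr}\big((T-I)W\sigma\big)=a\operatorname{tr}M-a^2\operatorname{tr}(MH). \tag{A1}
$$

The stated inequality follows from $\|H\|\le2L$ and $\operatorname{tr}M\ge\|A\|_F^2/(1+\lambda^2L^2)$.

For sharpness, take a unit vector $v$ with $\sigma v=Lv$ and let $W=\exp(i\theta vv^\dagger)$. Then (A1) equals $a(1-\lambda L\cos\theta)\operatorname{tr}M$. This is negative when $\lambda L>1$ and $\theta\ne0$ is small.

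For rule (4), allow any $W$ with $\|W\|\le1$, and replace $\lambda$ by a variable $s$. Then $P'=B_kQ$ and $Q'=B_k^\dagger P$. Hence $Q^\dagger Q-P^\dagger P$ has zero derivative, and

$$
Q^\dagger Q-P^\dagger P=I-W^\dagger W\succeq0.
$$

If $Qv=0$, this forces $Pv=0$. The stacked matrix in (4) has full column rank, so $v=0$. Thus $Q$ is invertible, and $W(s)=PQ^{-1}$ satisfies

$$
I-W(s)^\dagger W(s)=Q^{-\dagger}(I-W^\dagger W)Q^{-1},\qquad W'(s)=B_k-W(s)B_k^\dagger W(s). \tag{A2}
$$

So (4) preserves both the unitary group and the open unit ball of the operator norm. For unitary $W$, the batch loss has derivative

$$
-\operatorname{Re}\operatorname{tr}\big(B_k^\dagger W'(s)\big)=-\tfrac12\|W(s)B_k^\dagger-B_kW(s)^\dagger\|_F^2\le0. \qquad\blacksquare
$$

### Motion of the Eigenphases

Fix $W$ and its matrix $A$, and interpolate one Cayley step by

$$
Y(s)=\Big(I+\frac s2A\Big)^{-1}\Big(I-\frac s2A\Big)W,\qquad0\le s\le\lambda.
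$$

By Rellich's theorem [18], a Hermitian matrix that is analytic in one real parameter has analytic eigenvalues and orthonormal eigenvectors. We apply it locally to $-i\log Y(s)$, with a branch cut avoiding the spectrum. Joining the pieces and the successive steps gives $N$ continuous, piecewise analytic eigenphase paths on the circle.

**Lemma 1.** If $\lambda L<1$, each path satisfies $\theta'=-2w(\sin\theta+b)$, where $w$ and $b$ are real functions of $s$ with

$$
w\ge\frac\mu{1+\lambda^2L^2},\qquad|b|\le\frac{\lambda L}{1-\lambda L}\,\|W-e^{-i\theta}I\|. \tag{A3}
$$

**Proof.** Let $Y(s)v=e^{i\theta}v$ with $\|v\|=1$. Put $a=s/2$, $u=(I-aA)^{-1}v$ and $w=u^\dagger\sigma u$. The bound on $w$ follows from

$$
1=\|u\|^2+a^2\|Au\|^2\le(1+s^2L^2)\|u\|^2.
$$

We have $Y'=-A(I-a^2A^2)^{-1}Y$ and $(e^{i\theta})'=v^\dagger Y'v$. Therefore $i\theta'=-u^\dagger Au$, that is,

$$
\theta'=-2\operatorname{Im}(u^\dagger W\sigma u). \tag{A4}
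$$

The eigenvalue equation can be written as $W(I-aA)u=e^{i\theta}(I+aA)u$. Rearranging gives

$$
W^\dagger u=e^{-i\theta}u-\xi,\qquad\xi=a(e^{-i\theta}I+W^\dagger)Au,\qquad\|\xi\|\le s\|Au\|. \tag{A5}
$$

Substitution in (A4) gives the asserted equation, with $b=-\operatorname{Im}(\xi^\dagger\sigma u)/w$.

Substituting (A5) in the definition of $A$ gives $Au=(W-e^{-i\theta}I)\sigma u+\sigma\xi$. Hence

$$
\|Au\|\le\frac{\|W-e^{-i\theta}I\|\,\|\sigma u\|}{1-sL}.
$$

Finally, $|b|\le s\|Au\|\|\sigma u\|/w$ and $\|\sigma u\|^2\le Lw$. Together these prove (A3). $\blacksquare$

For the exponential retraction $Y(s)=e^{-sA}W$, the same proof works with $u=v$ and $\xi=W^\dagger(e^{sA}-I)v$. Lemma 2 and Claim 2 therefore hold for it as well.

**Lemma 2.** Let $\gamma,\lambda,k_0$ be as in Claim 2.

1. A path that starts with $|\theta|\le\pi-\gamma$ has $|\theta|\le\gamma$ after $k_0$ steps and at all later times.
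2. If $\Theta=\max_j|\theta_j|\le\gamma$ before a step, then this maximum is at most $e^{-\lambda\mu}\Theta$ after it.

**Proof.** Since $\lambda L=\gamma/5\le1/10$, Lemma 1 gives $w\ge0.99\mu$ and $|b|\le4\gamma/9$. We also use $\sin t\ge0.95t$ on $[0,1/2]$.

In the range $\gamma\le|\theta|\le\pi-\gamma$ we have $\sin|\theta|\ge0.95\gamma$, so $|b|\le0.47\sin|\theta|$. Consequently

$$
|\theta|'\le-2(0.99)(0.53)\mu\sin|\theta|\le-\mu\sin|\theta|,\qquad\frac d{ds}\ln\tan\frac{|\theta|}2\le-\mu.
$$

The derivative is strictly negative at both ends of the range, so $|\theta|$ cannot cross either end upward. The time needed to traverse the range is at most

$$
\frac2\mu\ln\cot\frac\gamma2\le\frac2\mu\ln\frac2\gamma\le\lambda k_0.
$$

This proves part 1.

In part 2, if $\Theta=0$ then $A=0$ and nothing moves. Otherwise consider the range $\Theta/2\le|\theta|\le\Theta$. There $\|W-e^{-i\theta}I\|\le\Theta+|\theta|\le3|\theta|$, so (A3) gives $|b|\le|\theta|/3$. Thus

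$$
|\theta|'\le-1.98\,\mu\,(0.95-\tfrac13)|\theta|\le-\mu|\theta|.
$$

Again neither end can be crossed upward. Every path therefore finishes the step with $|\theta|\le\max\{\Theta/2,e^{-\lambda\mu}\Theta\}=e^{-\lambda\mu}\Theta$. $\blacksquare$

### Convergence of the Cayley Rules

**Proof of Claim 2.** Haar measure is invariant under a global phase. The expected number of initial eigenphases with $|\theta|>\pi-\gamma$ is therefore $N\gamma/\pi$, and Markov's inequality gives the probability in part 2.

By Lemma 2, all other paths lie in $[-\gamma,\gamma]$ for $k\ge k_0$. Hence

$$
\mathbb E[1-F(W_k)]\le\frac1N\,\mathbb E\sum_j(1-\cos\theta_j)\le\frac{\gamma^2}2+\frac{2\gamma}\pi\le\gamma.
$$

The rate in part 2 follows from the two parts of Lemma 2, since $\|W-I\|\le\max_j|\theta_j|$ and $\lambda\mu=\gamma/(5\kappa)$. $\blacksquare$

**Proof of Claim 3.** *Upper bound.* The learning rate corresponds to $\gamma=1/2$, and $k_0=\lceil20\kappa\ln4\rceil\le\lceil28\kappa\rceil$. Let $n_r$ count the eigenphases outside $[-1/2,1/2]$ after $r$ rounds.

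Rephasing adds $\varphi$ to every eigenphase. One that was in $[-1/2,1/2]$ then has modulus at most $1/2+\pi/2<\pi-1/2$. By Lemma 2 it returns to that interval during the round.

Any other eigenphase also ends the round in $[-1/2,1/2]$, unless the shift places it in the arc $|\theta|>\pi-1/2$. This arc has length $1$, and $\varphi$ is uniform on an interval of length $\pi$. By linearity of expectation,

$$
\mathbb E[n_{r+1}\mid\text{first }r\text{ rounds}]\le n_r/\pi.
$$

So $\Pr(n_r>0)\le N\pi^{-r}\le\delta$ for $r=\lceil\ln(N/\delta)\rceil$. When $n_r=0$, each further step contracts $\max_j|\theta_j|$ by $e^{-1/(10\kappa)}$. This gives error at most $\varepsilon$.

*Lower bound.* Train on the computational basis, with the first vector repeated $\kappa$ times. Then $\sigma=\operatorname{diag}(L,\mu,\dots,\mu)$. Let $W_0$ be diagonal, with first entry $1$ and with the $(N-1)$-th roots of unity as its other entries.

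All iterates are diagonal. A step moves each of the last $N-1$ eigenphases by the same circle diffeomorphism,

$$
\theta\mapsto\theta-2\arctan(\lambda\mu\sin\theta),
$$

whose derivative lies in $[1-2/\kappa,1+2/\kappa]\subset[e^{-4/\kappa},e^{2/\kappa}]$. Global phases are rotations. After $k$ steps, each of the $N-1$ gaps between consecutive points therefore has length between $e^{-4k/\kappa}$ and $e^{2k/\kappa}$ times $2\pi/(N-1)$.

Suppose $\|W_k-I\|\le\varepsilon<1$. Then all points lie in an arc of length $4\arcsin(\varepsilon/2)\le\min\{2\pi/3,\pi\varepsilon\}$. One gap has length at least $4\pi/3$, which gives

$$
e^{2k/\kappa}\ge2(N-1)/3\ge N/2.
$$

The other $N-2$ gaps have total length at most $\pi\varepsilon$. Their initial total was at least $\pi$, so $e^{4k/\kappa}\ge1/\varepsilon$. Multiplying the two inequalities gives $e^{6k/\kappa}\ge N/(2\varepsilon)$. $\blacksquare$

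### Exact Error of the Möbius Rule

Put $K(W)=(I-W)(I+W)^{-1}$. Its Hermitian part is

$$
\tfrac12(K+K^\dagger)=(I+W)^{-\dagger}(I-W^\dagger W)(I+W)^{-1}. \tag{A6}
$$

This is positive definite when $\|W\|<1$. For unitary $W$ without eigenvalue $-1$, the matrix $K$ is skew-Hermitian. If its eigenvalues are $ih_j$, then the singular values of $W-I$ are $2|h_j|/\sqrt{1+h_j^2}$.

**Proof of Claim 4.** Since $B_k=\sigma_k$ is Hermitian, (4) gives $Q\pm P=e^{\pm\lambda\sigma_k}(I\pm W_k)$. Also $K(W_{k+1})=(Q-P)(Q+P)^{-1}$. This recovers the known linearization of the flow [7] for one batch, and iterating it gives

$$
K(W_{k+1})=e^{-\lambda\sigma_k}K(W_k)e^{-\lambda\sigma_k},\qquad K(W_k)=D_kK(W_0)D_k^\dagger. \tag{A7}
$$

Multiplication by a contraction does not increase any singular value. This proves part 1 when $I+W_k$ is invertible, and the general case follows by continuity.

For part 2, condition on $W_*$ and the batches, and fix $t>0$. For $|\zeta|<1$ define

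$$
K_\zeta=D_kK(\zeta W_*)D_k^\dagger,\qquad g(\zeta)=\operatorname{tr}\big[K_\zeta(tI+K_\zeta)^{-1}\big].
$$

By (A6), $K_\zeta$ has positive semidefinite Hermitian part, so $\|(tI+K_\zeta)^{-1}\|\le1/t$. Thus $g$ is holomorphic and bounded by $2N$. It extends continuously to all but finitely many points of the unit circle. By the mean value property and dominated convergence, its boundary average is $g(0)$.

At $\zeta=0$ we have $K_\zeta=D_kD_k^\dagger$. Let $ih_j$ be the eigenvalues of $K(W_k)$. Taking real parts gives

$$
\mathbb E\sum_j\frac{h_j^2}{t^2+h_j^2}=\sum_j\frac{d_j^2}{t+d_j^2}. \tag{A8}
$$

The case $t=1$ is the formula for the mean squared error. If $\|W_k-I\|\ge\varepsilon$, then some $|h_j|\ge\varepsilon/2$, so for $t=\varepsilon/2$ the sum on the left is at least $1/2$. Markov's inequality gives the tail bound.

For part 3, $0\preceq\sigma_k\preceq I$ and convexity give $e^{-2\lambda\sigma_k}\preceq I-\eta\sigma_k$. As in [11], independence yields

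$$
\mathbb E\|D_{k+1}\|_F^2=\mathbb E\operatorname{tr}\big(D_k^\dagger e^{-2\lambda\sigma_k}D_k\big)\le(1-\eta\mu)\,\mathbb E\|D_k\|_F^2.
$$

Hence $\mathbb E\sum_jd_j^2\le Ne^{-\eta\mu k}$. Part 2 and (2) complete the proof. $\blacksquare$

### Additional Result: Noisy Training Pairs

**Proof of Claim 5.** Below, $C$ denotes absolute constants that may change from line to line, and $c$ is chosen small in terms of them.

Put $\beta=c\mu/(\lambda\nu)$. If $\beta<1$, the last term of (6) exceeds the trivial bound $4N$, so assume $\beta\ge1$. The Cauchy–Schwarz inequality gives $\mu\le\nu\le1$, and hence $\lambda\le\beta\lambda\le c$.

*Step 1: averaging the start.* Let $Z_k$ be the iterates of (4) on the same data, started from $Z_0=0$. By (A2) and the invertibility of $Q$, the $k$-step image of $\zeta W_*$ is holomorphic in $\zeta$ on a neighborhood of the closed unit disc. The average of $W_k$ over the initial phase is therefore $Z_k$.

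Put $K_k=K(Z_k)$. Then $K_0=I$, and $K_k$ has positive definite Hermitian part by (A6). In particular $\|(I+K_k)^{-1}\|\le1$. Define

$$
\Psi(K)=\operatorname{Re}\operatorname{tr}K+\|K\|_F^2.
$$

The Hermitian part of $I-Z=2K(I+K)^{-1}$ is $(I+K)^{-\dagger}(K+K^\dagger+2K^\dagger K)(I+K)^{-1}$. It follows that

$$
\mathbb E\big[\|W_k-I\|_F^2\mid\text{data}\big]=2\operatorname{Re}\operatorname{tr}(I-Z_k)\le4\Psi(K_k). \tag{A9}
$$

The random start has thus been replaced by a fixed start with $\|K_0\|=1$. Following the warm-start analysis in [15], we stop the process when this norm grows. Let $\tau$ be the first $k$ with $\|K_k\|>2$.

*Step 2: one update.* By (A2), during an update with the pair $(x,y)$,

$$
K'(s)=-\tfrac12(I+K(s))yx^\dagger(I+K(s))+\tfrac12(I-K(s))xy^\dagger(I-K(s)).
$$

Fix the initial value $K$, with $\|K\|\le2$, and define the $N\times2$ matrices

$$
\mathcal L=[(I+K)y,\ (I-K)x],\qquad\mathcal R=[(I+K)^\dagger x,\ (I-K)^\dagger y].
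$$

Their squared Frobenius norms are at most $18$. Both $\mathbb E\mathcal L\mathcal L^\dagger$ and $\mathbb E\mathcal R\mathcal R^\dagger$ are at most $18\nu I$.

Let $e_1,e_2$ be the standard basis of $\mathbb C^2$. Substitution shows that $K(s)=K+\mathcal LS(s)\mathcal R^\dagger$, where $S(0)=0$ and

$$
S'=-\tfrac12(e_1+S\mathcal R^\dagger y)(e_1^\dagger+x^\dagger\mathcal LS)+\tfrac12(e_2-S\mathcal R^\dagger x)(e_2^\dagger-y^\dagger\mathcal LS).
$$

This $2\times2$ equation has coefficients bounded by absolute constants. For $\lambda\le c$ we therefore have $\|S(\lambda)-\frac\lambda2\operatorname{diag}(-1,1)\|\le C\lambda^2$. The increment $\Delta=\mathcal LS(\lambda)\mathcal R^\dagger$ consequently satisfies

$$
\|\Delta\|_F\le C\lambda,\qquad\mathbb E\Delta\Delta^\dagger\preceq C\lambda^2\nu I,\qquad\mathbb E\Delta^\dagger\Delta\preceq C\lambda^2\nu I, \tag{A10}
$$

$$
\mathbb E\Delta=-\lambda(\sigma K+K\sigma)+J,\qquad\|J\|_1\le C\lambda^2,\qquad\|J\|\le C\lambda^2\nu. \tag{A11}
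$$

Here $\|\cdot\|_1$ is the trace norm. The last bound follows by applying Cauchy–Schwarz to $|u^\dagger Jv|\le C\lambda^2\,\mathbb E\big[\|\mathcal L^\dagger u\|\|\mathcal R^\dagger v\|\big]$.

*Step 3: contraction before $\tau$.* Since $K$ has positive Hermitian part, (A10) and (A11) give

$$
\mathbb E\Psi(K+\Delta)\le\Psi(K)-2\lambda\mu\operatorname{Re}\operatorname{tr}K-4\lambda\mu\|K\|_F^2+C\lambda^2\le(1-2\lambda\mu)\Psi(K)+C\lambda^2.
$$

We iterate this, using $\Psi(K_k)\ge0$ and $\Psi(I)=2N$, to obtain

$$
\mathbb E\big[\Psi(K_k)\mathbf 1_{\tau>k}\big]\le2Ne^{-2\lambda\mu k}+C\lambda/\mu. \tag{A12}
$$

*Step 4: probability of stopping.* We use the trace exponential method of [19]. Let $K=\sum_jt_ju_jv_j^\dagger$ be a singular value decomposition, and put

$$
\widehat K=\begin{pmatrix}0&K\\K^\dagger&0\end{pmatrix},\qquad\Gamma(K)=\tfrac12\operatorname{tr}e^{\beta\widehat K}=\sum_j\cosh\beta t_j.
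$$

The Golden–Thompson inequality states that $\operatorname{tr}e^{X+Y}\le\operatorname{tr}(e^Xe^Y)$ for Hermitian $X,Y$. Also $e^Y\preceq I+Y+Y^2$ when $\|Y\|\le1$. For small $c$ we have $\beta\|\Delta\|\le1$, so these facts and (A10) give

$$
\mathbb E\Gamma(K+\Delta)-\Gamma(K)\le\beta\sum_j\sinh(\beta t_j)\operatorname{Re}\big(u_j^\dagger(\mathbb E\Delta)v_j\big)+C\beta^2\lambda^2\nu\,\Gamma(K).
$$

By (A11), the real part is at most $-2\lambda\mu t_j+C\lambda^2\nu$. Since $\beta\ge1$ and $\beta\lambda\nu=c\mu$, for small $c$ the right side is at most

$$
\beta\lambda\mu\sum_j\big(\cosh\beta t_j-2t_j\sinh\beta t_j\big).
$$

Terms with $t_j\ge1$ are negative, because $2\tanh1>1$. The other terms are at most $\cosh\beta$, and $\beta\lambda\mu\le1$. Each update before $\tau$ therefore raises $\Gamma$ by at most $N\cosh\beta$ in expectation. As $\Gamma(I)=N\cosh\beta$,

$$
\mathbb E\,\Gamma(K_{\min(k,\tau)})\le(k+1)N\cosh\beta.
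$$

On the event $\tau\le k$, the stopped value is at least $\cosh2\beta$. Hence

$$
\Pr(\tau\le k)\le2(k+1)Ne^{-\beta}. \tag{A13}
$$

*Step 5: conclusion.* On $\{\tau>k\}$ use (A9) and (A12). On $\{\tau\le k\}$ use $\|W_k-I\|_F^2\le4N$ and (A13). Adding the two contributions gives (6).

For $\lambda=\ln k/(2\mu k)$, the hypothesis on $k$ says that $\beta\ge2\ln k$. The three terms of (6) are then at most $8N/k$, $C\ln k/(\mu^2k)$ and $16N^2/k$. Finally, $N\mu\le\operatorname{tr}\sigma=\mathbb E[x^\dagger y]\le1$, so their sum is $O(\ln k/(\mu^2k))$. $\blacksquare$
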